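\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Computability, orders, and $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Darbinyan: some two-generated bi-orderable solvable group of derived length $3$ has decidable word problem, yet embeds in no group with a computable left-order, or even a computable p-order. His example of a recursively presented bi-orderable solvable group with undecidable word problem can be replaced in the same way.

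The original proofs rely on an effective embedding theorem for iterated wreath products. We use two triangular $3\times 3$ matrices instead, taken modulo a central subgroup defined by linear equations.
\end{abstract}

\section{Main results}

Let $H$ be a group with a finite or countably infinite list of generators $Y$. We call $H$ \emph{computable} with respect to $Y$ if an algorithm decides which words over $Y^{\pm1}$ represent $1$. For finite $Y$, this is decidability of the word problem. If $Y$ is finite and these words can be recursively enumerated, then $H$ is \emph{recursively presented}. We write $\N=\{1,2,\ldots\}$ and $[u,v]=uvu^{-1}v^{-1}$.

A linear order on $H$ is a \emph{left-order} if left multiplications preserve it, and a \emph{bi-order} if right multiplications do so as well. Both are instances of the following notion from \cite{Dar20}.

\begin{definition}\label{def-p}
A \emph{p-order} on $H$ is a binary relation $\preceq$ such that, for all $u,v\in H$,
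\begin{enumerate}[label=(\roman*)]
\item if $u\preceq v$ and $v\preceq u$, then $u=v$;
\item if $1\preceq u$, then $u^{-1}\preceq 1$;
\item if $1\preceq u$, then $1\preceq u^m$ for all $m\in\N$;
\item if $u\neq1$, then $1\preceq u$ or $1\preceq u^{-1}$.
\end{enumerate}
It is \emph{computable} if, for some list of generators $Y$, an algorithm decides whether $u\preceq v$ when $u$ and $v$ are given as words over $Y^{\pm1}$.
\end{definition}

\begin{remark}
The arXiv version of \cite{Dar20} lists only (i)--(iii), and its proof tacitly uses that every nontrivial element has a sign, opposite to that of its inverse. Condition (iv) records this. It cannot be dropped: on any computable group, equality is a computable relation satisfying (i)--(iii), and so is any computable linear order with greatest element $1$. We assume neither transitivity nor linearity.
\end{remark}

Our purpose is to give a simpler proof of the following theorem.

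\begin{theorem}[{\cite[Theorem 1]{Dar20}}]\label{thm-order}
There is a two-generated bi-orderable group $G$, solvable of derived length $3$ and with decidable word problem, such that no countable group containing a copy of $G$ has a computable p-order.
\end{theorem}

Downey and Kurtz \cite{DK86} found a computable presentation of an orderable abelian group in which no order is computable. They asked whether such a defect can always be removed by changing the presentation \cite[Question 6.12(ii)]{DR00}. For abelian groups it can, as Solomon showed \cite{Sol02}. Harrison-Trainor \cite{HT18} gave a negative answer for left-orders, and Theorem~\ref{thm-order}, applied to $G$ as a subgroup of itself, gives one for bi-orders.

\begin{corollary}[\cite{Dar20}]
Some computable bi-orderable group has no computable bi-order, and indeed no computable left-order, in any presentation.
\end{corollary}

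Bludov and Glass asked whether a solvable left-orderable group can have undecidable word problem \cite[Problem 17.28]{Kou}. Darbinyan's answer also follows from our construction.

\begin{theorem}[{\cite[Theorem 2]{Dar20}}]\label{thm-word}
The word problem is undecidable in some two-generated, recursively presented, bi-orderable group that is solvable of derived length $3$.
\end{theorem}

\subsection{Groups attached to real sequences}

For $n\in\N$, define two words in the letters $a,t$ by
\[
u_n=[a,\,t^{2n}at^{-2n}],\qquad v_n=[a,\,t^{2n+1}at^{-2n-1}].
\]
Both theorems come from prescribing the ``ratio'' of $v_n$ to $u_n$.

\begin{theorem}\label{thm-family}
For every sequence $\lambda=(\lambda_n)_{n\in\N}$ of real numbers there is a group $G_\lambda=\langle a,t\rangle$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{ratio} Each $u_n$ has infinite order, and for $m\in\Z$ we have $v_n=u_n^m$ if and only if $\lambda_n=m$.
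\item\label{solv} $G_\lambda$ is solvable of derived length exactly $3$.
\item\label{ord} $G_\lambda$ is bi-orderable.
\item\label{wp} If $E_\lambda=\{(n,q)\in\N\times\Q\mid \lambda_n=q\}$ is recursive (respectively, recursively enumerable), then so is the set of words representing $1$ in $G_\lambda$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm-family} takes the place of the embedding theorem \cite[Theorem 3]{Dar20}, which we neither use nor reprove. That theorem passes through two unrestricted wreath products and draws on \cite{Dar15} for their word and membership problems. Here the word problem is solved by multiplying matrices, and a single normal series gives both solvability and the order. We also need no auxiliary abelian presentation and no lemmas transferring orders between groups.

\begin{remark}
The ingredients have earlier sources. The groups $G_\lambda$ are central quotients of P.~Hall's centre-by-metabelian group \cite{Hal54}, in its well-known matrix form. The closest earlier use of that group is by Arzhantseva, Lafont and Minasyan \cite[proofs of Propositions 3.2 and 3.3]{ALM14}. They construct a central quotient with decidable word problem and undecidable torsion problem, and another with undecidable word problem. For related uses see \cite[Section 5.2]{BPR25} and \cite{Van25}. Forcing two elements to have equal or opposite signs, by a relation whose exponents record a halting time, is a device from \cite{HT18} and \cite{Dar20}. The use of finite generation to locate these elements in any presentation is from \cite{Dar20}. What we add is that this strategy can be carried out directly in Hall's group, where defining the central subgroup by real linear equations makes the order and the algorithm immediate.
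\end{remark}

\section{Proof of Theorem \ref{thm-order}}

Let $T_1,T_2,\ldots$ be an effective list of all Turing machines, with the convention that every computation takes at least one step. Run $T_n$ on input $n$, and put
\[
\lambda_n=
\begin{cases}
s & \text{if it halts after exactly $s$ steps with output $0$,}\\
-s & \text{if it halts after exactly $s$ steps with any other output,}\\
\sqrt2 & \text{if it never halts.}
\end{cases}
\]
The set $E_\lambda$ is recursive. Indeed, a rational $q$ can equal $\lambda_n$ only if it is a nonzero integer, and then $|q|$ steps of the computation settle whether it does. By Theorem~\ref{thm-family}, the two-generated group $G=G_\lambda$ is bi-orderable, is solvable of derived length $3$, and has decidable word problem.

Suppose that $G\leq H$, where $H$ has a p-order $\preceq$ computable with respect to $Y$. Say that a nontrivial element $u$ has sign $+$ if $1\preceq u$, and sign $-$ otherwise. If $u$ has infinite order and $s\in\N$, then
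\begin{equation}\label{eq-sign}
\text{$u^s$ has the same sign as $u$, and $u^{-s}$ has the opposite sign.}
\end{equation}
To see this, use (iv) to choose $w\in\{u,u^{-1}\}$ with $1\preceq w$. All positive powers of $w$ have sign $+$ by (iii), so all negative powers have sign $-$ by (ii) and (i).

Fix two words over $Y^{\pm1}$ representing $a$ and $t$. Substituting them into $u_n$ and $v_n$, we can compute the total function
\[
F(n)=
\begin{cases}
0 & \text{if exactly one of $1\preceq u_n$ and $1\preceq v_n$ holds,}\\
1 & \text{otherwise.}
\end{cases}
\]
Let $T_e$ compute $F$, and let $s$ be its running time on input $e$. We apply Theorem~\ref{thm-family}\ref{ratio} and \eqref{eq-sign}.
\begin{itemize}
\item If $F(e)=0$, then $\lambda_e=s$, so $v_e=u_e^{s}$ has the same sign as $u_e$. Hence $F(e)=1$.
\item If $F(e)=1$, then $\lambda_e=-s$, so $v_e=u_e^{-s}$ has the opposite sign to $u_e$. Hence $F(e)=0$.
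\end{itemize}
Both cases are contradictory. \qed

\section{Proof of Theorem \ref{thm-word}}

This time put $\lambda_n=0$ if $T_n$ halts on input $n$, and $\lambda_n=\sqrt2$ otherwise. Then $E_\lambda$ is recursively enumerable. By Theorem~\ref{thm-family}, the group $G_\lambda$ is recursively presented, bi-orderable, and solvable of derived length $3$. By part~\ref{ratio}, $v_n=1$ exactly when $T_n$ halts on input $n$, so the word problem is undecidable. \qed

\section{Proof of Theorem \ref{thm-family}}

Let $A=\Z[x,x^{-1}]$, and let $\Gamma$ be the group of all matrices
\begin{equation}\label{eq-matrix}
\begin{pmatrix}1&f&h\\0&x^k&g\\0&0&1\end{pmatrix},
\qquad f,g,h\in A,\quad k\in\Z.
\end{equation}
Let $U$ be the normal subgroup given by $k=0$, and write its elements as $(f,g,h)$. Put
\[
a=(1,1,0),\qquad t=\operatorname{diag}(1,x,1).
\]
Then $\Gamma=U\langle t\rangle$, and matrix multiplication gives
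\begin{align}
(f,g,h)(f',g',h')&=(f+f',\,g+g',\,h+h'+fg'),\notag\\
[(f,g,h),(f',g',h')]&=(0,\,0,\,fg'-f'g),\label{eq-comm}\\
t^i(f,g,h)t^{-i}&=(x^{-i}f,\,x^ig,\,h).\label{eq-conj}
\end{align}
In particular, the subgroup $C=\{(0,0,h)\mid h\in A\}$ is central in $\Gamma$. Writing $h_i$ for the coefficient of $x^i$ in $h$, define a homomorphism
\[
\ell\colon C\to\bigoplus_{n\in\N}\R,\qquad
\ell(0,0,h)=\bigl(h_{2n}+\lambda_nh_{2n+1}\bigr)_{n\in\N}.
\]
Its kernel $K$ is central, hence normal, in $\Gamma$. We define $G_\lambda$ to be the image of $\langle a,t\rangle$ in $\Gamma/K$.

\medskip\noindent
\emph{Part \ref{ratio}.} By \eqref{eq-comm} and \eqref{eq-conj}, we have $[a,t^iat^{-i}]=(0,0,x^i-x^{-i})$. Thus $\ell(u_n)=\mathbf e_n$ and $\ell(v_n)=\lambda_n\mathbf e_n$, where $\mathbf e_n$ is the $n$th standard basis vector. So $u_n^m\in K$ only for $m=0$, and $v_nu_n^{-m}\in K$ exactly when $\lambda_n=m$.

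\medskip\noindent
\emph{Part \ref{solv}.} The normal series $\Gamma\geq U\geq C\geq K$ has the abelian factors
\begin{equation}\label{eq-factors}
\Gamma/U\cong\Z,\qquad U/C\cong A\oplus A,\qquad
C/K\cong\ell(C)\leq\bigoplus_{n\in\N}\R.
\end{equation}
So $G_\lambda$ has derived length at most $3$. On the other hand, the first two coordinates of $[t^i,a]$ are $x^{-i}-1$ and $x^i-1$, so \eqref{eq-comm} gives
\[
\bigl[[t,a],[t^2,a]\bigr]=(0,\,0,\,-x^2+2x-2x^{-1}+x^{-2}).
\]
The image of this element under $\ell$ is $-\mathbf e_1\neq0$. Hence $G_\lambda''\neq1$.

\medskip\noindent
\emph{Part \ref{ord}.} Order $\Z$ and $\R$ as usual, $A$ by the sign of the coefficient of highest degree, and the two direct sums in \eqref{eq-factors} lexicographically. Conjugation by $\Gamma$ preserves the orders on all three factors: it is trivial on the first and third, and acts on the second by the maps $(f,g)\mapsto(x^{-i}f,x^ig)$.

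Each element of $\Gamma\setminus K$ lies in exactly one of $\Gamma\setminus U$, $U\setminus C$ and $C\setminus K$. Call it positive if its image in the corresponding factor is positive. This depends only on its coset modulo $K$. Products and conjugates of positive elements are positive, and for $\gamma\notin K$ exactly one of $\gamma$ and $\gamma^{-1}$ is positive. Declaring $\gamma K<\delta K$ when $\gamma^{-1}\delta$ is positive therefore defines a bi-order on $\Gamma/K$, and so on $G_\lambda$.

\medskip\noindent
\emph{Part \ref{wp}.} Given a word in $a^{\pm1},t^{\pm1}$, multiply it out to a matrix \eqref{eq-matrix}. The word represents $1$ in $G_\lambda$ if and only if $k=0$, $f=g=0$, and $h_{2n}+\lambda_nh_{2n+1}=0$ for each of the finitely many $n\in\N$ with $(h_{2n},h_{2n+1})\neq(0,0)$. For such $n$, the equation says precisely that
\[
h_{2n+1}\neq0\quad\text{and}\quad\bigl(n,\,-h_{2n}/h_{2n+1}\bigr)\in E_\lambda.
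\]
This finite list of conditions is computed from the word. Their conjunction is decidable if $E_\lambda$ is recursive, and semidecidable if $E_\lambda$ is recursively enumerable. \qed

\begin{thebibliography}{ALM14}

\bibitem[ALM14]{ALM14}
G.~Arzhantseva, J.-F.~Lafont and A.~Minasyan,
Isomorphism versus commensurability for a class of finitely presented groups,
\emph{J. Group Theory} 17 (2014), 361--378. arXiv:1109.2225.

\bibitem[BPR25]{BPR25}
L.~Bartholdi, L.~Pernak and E.~Rauzy,
Groups with presentations in EDT0L,
\emph{Groups Geom. Dyn.} (2025), doi:10.4171/GGD/911. arXiv:2402.01601.

\bibitem[Dar15]{Dar15}
A.~Darbinyan,
Group embeddings with algorithmic properties,
\emph{Comm. Algebra} 43 (2015), 4923--4935.

\bibitem[Dar20]{Dar20}
A.~Darbinyan,
Computability, orders, and solvable groups,
\emph{J. Symb. Log.} 85 (2020), 1588--1598. Numbering follows arXiv:1909.05720.

\bibitem[DK86]{DK86}
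R.~G.~Downey and S.~A.~Kurtz,
Recursion theory and ordered groups,
\emph{Ann. Pure Appl. Logic} 32 (1986), 137--151.

\bibitem[DR00]{DR00}
R.~G.~Downey and J.~B.~Remmel,
Questions in computable algebra and combinatorics,
in \emph{Computability Theory and Its Applications}, Contemp. Math. 257, Amer. Math. Soc., 2000, 95--125.

\bibitem[Hal54]{Hal54}
P.~Hall,
Finiteness conditions for soluble groups,
\emph{Proc. London Math. Soc.} (3) 4 (1954), 419--436.

\bibitem[HT18]{HT18}
M.~Harrison-Trainor,
Left-orderable computable groups,
\emph{J. Symb. Log.} 83 (2018), 237--255. arXiv:1602.06338.

\bibitem[KM]{Kou}
E.~I.~Khukhro and V.~D.~Mazurov (eds.),
\emph{Unsolved Problems in Group Theory. The Kourovka Notebook}. arXiv:1401.0300.

\bibitem[Sol02]{Sol02}
R.~Solomon,
$\Pi^0_1$ classes and orderable groups,
\emph{Ann. Pure Appl. Logic} 115 (2002), 279--302.

\bibitem[Van25]{Van25}
L.~Vandeputte,
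Residual finiteness properties of some of Halls groups,
preprint, 2025. arXiv:2508.16452.

\end{thebibliography}

\end{document}
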